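\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}\quad}
\newcommand{\BCC}{\mathbb{C}}
\newcommand{\BFF}{\mathbb{F}}
\newcommand{\BPP}{\mathbb{P}}
\newcommand{\BQQ}{\mathbb{Q}}
\newcommand{\BRR}{\mathbb{R}}
\newcommand{\BZZ}{\mathbb{Z}}
\newcommand{\MCO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{On the number of free quotients of a projective manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

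A {\it free quotient} of a compact complex manifold $V$ is a manifold $V/G$, where $G\subset\Aut(V)$ is a finite group acting freely. Its {\it degree} is the order of $G$. When $V$ is simply connected, its free quotients are exactly the manifolds with universal covering $V$. Two of them are then isomorphic if and only if the corresponding subgroups of $\Aut(V)$ are conjugate.

Ohashi \cite{Oh} proved that the automorphism group of a $K3$ surface has finitely many conjugacy classes of finite subgroups. Hence a $K3$ surface covers finitely many Enriques surfaces, although their number has no uniform bound. Cattaneo and Fu \cite{CF} extended the finiteness to compact hyperk\"ahler manifolds. Is every projective manifold with finite fundamental group determined, up to finitely many choices, by its universal covering?

In this paper we show that the answer is negative for every nontrivial finite group.

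\begin{thm}\label{main}
Let $G$ be a nontrivial finite group. There is a simply connected projective manifold which is the universal covering of infinitely many pairwise non-isomorphic projective manifolds with fundamental group $G$.
\end{thm}

For surfaces we locate the failure exactly. It occurs in just one class of the classification, and two blow-ups suffice to destroy Ohashi's finiteness.

\begin{thm}\label{surfaces}
{\rm (1)} Let $S$ be a compact K\"ahler surface. Unless $S$ is a non-minimal surface bimeromorphic to a $K3$ surface, it has only finitely many free quotients of each degree, up to isomorphism.

{\rm (2)} There is a $K3$ surface whose blow-up at two points has infinitely many pairwise non-isomorphic free quotients of degree $2$.
\end{thm}

A generic Kummer surface of product type has exactly fifteen Enriques quotients \cite[Theorem 4.1]{Oh}. These surfaces also provide examples.

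\begin{thm}\label{generic}
Let $C_1$ and $C_2$ be elliptic curves whose $j$-invariants are algebraically independent over $\BQQ$. Then the Kummer surface of $C_1\times C_2$ has a blow-up at two points with infinitely many pairwise non-isomorphic free quotients.
\end{thm}

Theorem \ref{main} is derived from the following statement on automorphism groups.

\begin{thm}\label{classes}
Let $G$ be a nontrivial finite group. There are a $K3$ surface $X$, an integer $n\geq1$ and a birational morphism $V\to X^n$ of projective manifolds such that the discrete group $\Aut(V)$ has infinitely many conjugacy classes of subgroups isomorphic to $G$.
\end{thm}

The closest earlier work concerns real forms. Lesieutre \cite{Le} found the first projective manifold whose discrete automorphism group has infinitely many conjugacy classes of involutions. Dinh and Oguiso \cite{DO} found a surface of this kind by blowing up a Kummer surface of product type; see \cite{DOY,DGLOWY,DOYZ} for later developments. The two elliptic fibrations of Section \ref{transl} are taken from \cite{DO}. The use of an infinitely generated group of translations of a rational curve goes back to \cite{Le}, and blowing up a point with transcendental coordinate appears in \cite{DOY}.

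For groups of even order, Theorems \ref{main} and \ref{classes} could also be deduced from \cite{DO} by the product constructions of Section \ref{groups}. To our knowledge, the cases of free involutions on surfaces and of groups of odd order are new. For the former we use an Enriques surface with finite automorphism group. For the latter we reduce a Kummer surface modulo a prime dividing the order of $G$.

None of our examples is minimal. The central open problem in this direction is the Morrison--Kawamata cone conjecture, which would extend Ohashi's theorem to all simply connected Calabi--Yau manifolds; see \cite{Xu} for its present state. We do not settle it.

\medskip
\noindent{\bf Notations and Convention.}

Varieties are defined over $\BCC$ unless otherwise stated. As in \cite{Oh}, a group has {\it property $(FP)$} if its finite subgroups form finitely many conjugacy classes. This property passes to subgroups of finite index \cite[Lemma 1.4]{Oh}. It holds for the group of integral points of a linear algebraic group over $\BQQ$, by a theorem of Borel \cite[Theorem 4.3]{PR}. For the classification of surfaces and for elliptic fibrations we refer to \cite{BHPV}.

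$K3$ and Enriques surfaces have no nonzero vector fields. Thus only finitely many of their automorphisms are numerically trivial. Also, if such a surface is defined over an algebraically closed subfield of $\BCC$, then so are all its automorphisms.

\section{Finiteness of free quotients of surfaces}

In this section we prove Theorem \ref{surfaces} (1). The division into cases follows the one used for real forms in \cite{DGLOWY}.

\begin{lem}\label{Lie}
Let $S$ be a compact K\"ahler manifold. Suppose that $\Aut(S)$ maps onto a group with property $(FP)$, and that the kernel is a union of finitely many connected components. Then for each $d$ there are finitely many conjugacy classes of subgroups of order $d$ in $\Aut(S)$.
\end{lem}

\begin{proof}
Every finite subgroup is conjugate into the inverse image of one of finitely many finite groups. Such an inverse image is a Lie group with finitely many components, so its finite subgroups are conjugate into a fixed maximal compact subgroup $K$. For a finite group $G$, the space $\operatorname{Hom}(G,K)$ is compact. Its $K$-orbits are open, because $H^1(G,\operatorname{Lie}K)=0$ for every action. Hence there are finitely many orbits.
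\end{proof}

\begin{lem}\label{torus}
Let $S$ be a surface whose minimal model is a complex torus $T$. The image $\Gamma$ of $\Aut(S)$ in $GL(H_1(T,\BZZ))=GL_4(\BZZ)$ has property $(FP)$.
\end{lem}

\begin{proof}
It is enough to show that $\Gamma$ is commensurable with $H\cap GL_4(\BZZ)$ for a real algebraic subgroup $H\subset GL_4(\BRR)$. Indeed, the Zariski closure $\overline\Gamma$ of $\Gamma$ is defined over $\BQQ$, and its identity component is then contained in $H$. So $\Gamma$ has finite index in $\overline\Gamma(\BZZ)$, and Borel's theorem applies.

If $S=T$, we take $H=GL_2(\BCC)$. Otherwise let $p_0,\dots,p_r\in T$ be the images of the exceptional curves of $\pi:S\to T$, and take $p_0$ as the origin. The surface $S$ is the blow-up of an ideal $J=\pi_*\MCO_S(-D)$, with $D$ effective and exceptional. An automorphism of $S$ which preserves each exceptional curve preserves $J$. Therefore
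\[
 \Gamma'=\{\gamma\in\Aut(T)\mid \gamma(p_j)=p_j \text{ for all } j,\ \gamma^*J=J\}
\]
is a subgroup of finite index in $\Aut(S)$, and it maps injectively to $\Gamma$.

Let $I\subset\End(T)$ be the left ideal of endomorphisms which kill all $p_j$. By translation, we regard the stalks $J_{p_j}$ as ideals of finite colength in $\BCC\{z_1,z_2\}$. Let $H$ be the group of those $\gamma\in GL_2(\BCC)$ which preserve these ideals and satisfy $\gamma-1\in I\otimes\BRR$. It is real algebraic, and $\Gamma'$ is the stabilizer of $(p_0,\dots,p_r)$ in $H\cap GL_4(\BZZ)$.

There is an integer $N>0$ such that $N(\gamma-1)\in I$ for every $\gamma\in H\cap GL_4(\BZZ)$. Then $\gamma(p_j)-p_j$ is an $N$-torsion point. Thus the orbit of $(p_0,\dots,p_r)$ is finite, and $\Gamma'$ has finite index in $H\cap GL_4(\BZZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces} {\rm (1)}]
Conjugate subgroups give isomorphic quotients, so we may count conjugacy classes.

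If $S$ is rational or birational to an Enriques surface, then $\chi(\MCO_S)=1$ and no nontrivial finite group acts freely. If $S$ is of general type, $\Aut(S)$ is finite. If $S$ is a $K3$ surface, we apply \cite[Theorem 0.3]{Oh}. If the minimal model is a torus $T$, the kernel of $\Aut(S)\to\Gamma$ is $T$ or a finite group, and we apply Lemmas \ref{Lie} and \ref{torus}.

In the remaining cases $S$ has Kodaira dimension $1$, or is birational to a hyperelliptic or an irrational ruled surface. The Iitaka fibration or the Albanese map gives a fibre class $f\neq0$ with $f^2=0$ which is fixed by $\Aut(S)$. Let $\Gamma$ be the image of $\Aut(S)$ in $O(H^2(S,\BRR))$. The kernel has finitely many components by \cite{Fu,Li}.

The intersection form is Lorentzian on $H^{1,1}(S,\BRR)$ and definite on its orthogonal complement. The stabilizer of $f$ in the Lorentz group is a group of Euclidean motions. Hence $\Gamma$ is a discrete subgroup of a product $\operatorname{Isom}(\BRR^a)\times O(b)$. By Bieberbach's theorem it has a normal subgroup $\BZZ^c$ of finite index. Since $H^1(P,\BZZ^c)$ is finite for every action of a finite group $P$, the group $\Gamma$ has property $(FP)$. Lemma \ref{Lie} completes the proof.
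\end{proof}

\section{Translations on Kummer surfaces of product type}\label{transl}

For $\lambda,\mu\in\BCC\setminus\{0,1\}$ we consider the elliptic curves
\[
 C_1:\ w^2=x(x-1)(x-\lambda),\qquad C_2:\ w^2=y(y-1)(y-\mu).
\]
Let $b_1,b_2,b_3,b_4\in C_1$ be the $2$-torsion points with $x=\infty,0,1,\lambda$. Let $c_1,c_2,c_3,c_4\in C_2$ be those with $y=\infty,0,1,\mu$.

On the Kummer surface $X=Km(C_1\times C_2)$, let $E_j$ and $F_i$ be the curves coming from $C_1\times\{c_j\}$ and $\{b_i\}\times C_2$. Let $N_{ij}$ be the exceptional curve over $(b_i,c_j)$. These are $24$ smooth rational curves. The curve $N_{ij}$ meets $F_i$ and $E_j$ transversally once, and there are no other intersections among them. We use $x$ as the coordinate of $E_1\cong\BPP^1$.

Part (1) below is the construction of \cite{DO}. Automorphisms of infinite order fixing $E_4$ pointwise were found by Oguiso \cite{Og}.

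\begin{prop}\label{translations}
{\rm (1)} For each $j\in\BZZ$ there is an automorphism of $X$ which preserves $E_1$ and acts on it by $x\mapsto x+\lambda^j$.

{\rm (2)} For each $r\in 3\BZZ[\lambda^2,\lambda^{-2}]$ there is an automorphism $u_r$ of $X$ which acts on $E_1$ by $x\mapsto x+r$ and fixes $E_4$ pointwise.
\end{prop}

\begin{proof}
The divisors
\begin{gather*}
 E_1+E_2+E_3+2(N_{11}+N_{12}+N_{13})+3F_1,\\
 F_2+F_3+F_4+2(N_{24}+N_{34}+N_{44})+3E_4
\end{gather*}
are disjoint and of type $\mathrm{IV}^*$. So they are fibres of an elliptic fibration, of which $N_{21}$ and $N_{31}$ are sections. Let $u\in\Aut(X)$ be the translation taking $N_{21}$ to $N_{31}$. It acts on the smooth locus of each fibre through the group law. In particular it acts on $E_1\setminus\{\infty\}\cong\mathbb G_a$ by $x\mapsto x+1$. The component group of the second fibre is $\BZZ/3\BZZ$, so $u^3$ preserves all components of this fibre. Thus $u^3$ fixes three points of $E_4$ and is the identity on $E_4$.

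Likewise
\begin{gather*}
 E_1+N_{11}+F_1+N_{12}+E_2+N_{22}+F_2+N_{21},\\
 E_3+N_{33}+F_3+N_{34}+E_4+N_{44}+F_4+N_{43}
\end{gather*}
are fibres of type $\mathrm I_8$ of an elliptic fibration with sections $N_{31}$ and $N_{41}$. Let $m$ be the translation taking $N_{31}$ to $N_{41}$. It acts on $E_1\setminus\{0,\infty\}\cong\mathbb G_m$ by $x\mapsto\lambda x$. It rotates the second cycle so that $F_3$ goes to the opposite component $F_4$. Hence $m^2$ preserves $E_4$.

Now $m^jum^{-j}$ gives (1). The automorphism $m^{2j}u^3m^{-2j}$ gives (2) for $r=3\lambda^{2j}$, and these numbers generate the additive group in question.
\end{proof}

For groups of odd order we shall also need a restriction on all automorphisms preserving $E_1$. Suppose that $\lambda,\mu$ are algebraically independent, and let $k\subset\BCC$ be the algebraic closure of $\BQQ(\lambda,\mu)$. For an odd prime $\ell$, let $\MCO_\ell$ be a valuation ring of $k$ lying over the discrete valuation ring $\BZZ[\lambda,\mu]_{(\ell)}$. The residues of $\lambda$ and $\mu$ are algebraically independent over $\BFF_\ell$.

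\begin{prop}\label{integral}
Under these assumptions, every automorphism $\gamma$ of $X$ which preserves $E_1$ acts on $E_1$ by an element of $PGL_2(\MCO_\ell)$.
\end{prop}

\begin{proof}
The automorphism $\gamma$ is defined over a finite extension $K\subset k$ of $\BQQ(\lambda,\mu)$. Put $R=K\cap\MCO_\ell$. This is a discrete valuation ring in which $2$ is invertible, and $C_1,C_2$ have good reduction over it. The Kummer construction gives a smooth projective model $\mathcal X$ of $X$ over $R$. The closure of $E_1$ in $\mathcal X$ is $\BPP^1_R$ with the coordinate $x$. It suffices to extend $\gamma$ to an automorphism of $\mathcal X$.

Let $\overline X$ be the geometric special fibre. The reductions of $C_1$ and $C_2$ have algebraically independent $j$-invariants, so they are not isogenous. Thus both $X$ and $\overline X$ have Picard number $18$. The lattice $NS(X)$ has discriminant of absolute value $16$, so the index of the specialization $NS(X)\subset NS(\overline X)$ is a power of $2$. On the other hand, the cokernel has no torsion prime to $\ell$ by \cite[Proposition 3.6]{MP}. Therefore $NS(X)=NS(\overline X)$.

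Let $H$ be relatively ample on $\mathcal X$, and let $L$ be the extension of $\gamma^*H$ to $\mathcal X$. On $\overline X$ we have $L^2>0$ and $LH>0$. Let $\delta$ be the class of a $(-2)$-curve on $\overline X$. Since $\delta^2=-2$ and $\delta H>0$, this class is effective on $X$ by the Riemann--Roch theorem. Hence $L\delta>0$, and $L$ is ample on $\overline X$.

So $\gamma$ is an isomorphism between the generic fibres of two smooth polarized families whose special fibres are not ruled. By the theorem of Matsusaka and Mumford \cite[Theorem 2]{MM}, it extends to an isomorphism of the families.
\end{proof}

\section{Free quotients of Kummer surfaces blown up at two points}\label{two}

Let $\lambda,\mu$ be arbitrary again. The maps
\[
 (P,Q)\mapsto(-P+b_4,\,Q+c_4),\qquad (P,Q)\mapsto(-P,Q)
\]
of $C_1\times C_2$ induce commuting involutions $\sigma$ and $\tau$ of $X$. The first is Lieberman's involution. It is free, and it interchanges the disjoint curves $E_1$ and $E_4$. Let $Y=X/\sigma$ be the Enriques quotient.

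For $t\in\BCC$, let $p_t\in E_1$ be the point with $x=t$ and let $y_t$ be its image in $Y$. The points $y_t$ are distinct. We put
\[
 X_t=\operatorname{Bl}_{\{p_t,\sigma(p_t)\}}X,\qquad
 Y_t=X_t/\sigma=\operatorname{Bl}_{y_t}Y.
\]

\begin{prop}\label{cover}
{\rm (1)} If $r\in3\BZZ[\lambda^2,\lambda^{-2}]$, then $X_t\cong X_{t+r}$.

{\rm (2)} $Y_t\cong Y_{t'}$ if and only if $y_t$ and $y_{t'}$ lie in the same $\Aut(Y)$-orbit.
\end{prop}

\begin{proof}
Put $h=u_r\circ\sigma u_r\sigma$. The factor $\sigma u_r\sigma$ is the identity on $E_1$, and $u_r$ is the identity on $E_4$. Hence $h(p_t)=p_{t+r}$ and $h(\sigma(p_t))=\sigma(p_{t+r})$, which proves (1). Assertion (2) follows from the uniqueness of the minimal model.
\end{proof}

Thus our task is to show that $\Aut(Y)$ is small. The fixed locus of $\tau$ on $X$ consists of the eight curves $E_j,F_i$. The involution $\sigma\tau$ is symplectic and has finitely many fixed points. So the involution of $Y$ induced by $\tau$, which we also call $\tau$, has exactly four fixed curves. We denote them by $e_j$ and $f_i$, where now
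\[
 i\in C_1[2]/\langle b_4\rangle=\{0,1\},\qquad
 j\in C_2[2]/\langle c_4\rangle=\{0,1\}.
\]
They are disjoint $(-2)$-curves, and $e_0$ is the image of $E_1$. The sixteen exceptional curves of $X$ give eight disjoint $(-2)$-curves $n_{ij}^{\pm}$ on $Y$. Among the four fixed curves, $n_{ij}^\pm$ meets only $f_i$ and $e_j$, once each.

Let $\Lambda\subset NS(Y)\otimes\BRR$ be the orthogonal complement of the four fixed curves. It has dimension $6$ and contains the classes
\[
 \phi_{ij}=n_{ij}^++n_{ij}^-+f_i+e_j,\qquad \delta_{ij}=n_{ij}^+-n_{ij}^-.
\]
Each $\phi_{ij}$ is a cycle of four $(-2)$-curves, so it is nef with square $0$. Two of them have product $2$ if they share exactly one index, and product $0$ otherwise. The $\delta_{ij}$ have square $-4$ and are orthogonal to each other and to all four classes $\phi$.

It follows that $\phi_{00},\phi_{01}$ and the four $\delta_{ij}$ form a basis of $\Lambda$, and that $\phi_{11}=\phi_{00}$ and $\phi_{10}=\phi_{01}$ in $\Lambda$. For $z\in\Lambda$ we use the coordinates $p=z\phi_{00}$, $q=z\phi_{01}$ and $s_{ij}=z\delta_{ij}$. Then
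\begin{equation}\label{form}
 z^2=pq-\tfrac14\,(s_{00}^2+s_{01}^2+s_{10}^2+s_{11}^2).
\end{equation}
In particular our twelve curves span $NS(Y)\otimes\BRR$. Since $\tau$ preserves each of them, it is numerically trivial on $Y$.

Enriques surfaces with finite automorphism group were classified by Nikulin and Kondo, and the following surface belongs to Kondo's list \cite{Ko}. We include a direct proof.

\begin{prop}\label{finite}
If $\lambda=\mu=1/2$, then $\Aut(Y)$ is finite.
\end{prop}

\begin{proof}
Here $C_1=C_2$, and we put $b=b_4=c_4$. The automorphism $\zeta:(x,w)\mapsto(1-x,\sqrt{-1}\,w)$ of order $4$ fixes $b$. It sends $a$ to $a+b$ for $a\in C_1[2]\setminus\langle b\rangle$.

\step{1} We find eight more curves on $Y$.

For $\varepsilon\in\{1,\zeta\}$ and $c\in C_1[2]$, the elliptic curve $Q=\varepsilon P+c$ gives a smooth rational curve on $X$. The involution $\sigma$ sends it to the one given by $Q=-\varepsilon P+c$. The first elliptic curve meets the second, and the curves $C_1\times\{c_j\}$ and $\{b_i\}\times C_2$, only at $2$-torsion points and transversally. These intersections disappear on $X$. So we obtain a $(-2)$-curve $D_{\varepsilon,c}$ on $Y$ whose class lies in $\Lambda$.

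The four $2$-torsion points on $Q=\varepsilon P+c$ form two orbits under translation by $(b,b)$. They are represented by $(0,c)$ and $(a,\varepsilon a+c)$. Hence $D_{\varepsilon,c}$ has intersection number $2$ with two of the curves $n_{ij}^\pm$, and $0$ with the others. As $\varepsilon$ and $c$ vary, we get all eight pairs $(n_{00}^\pm,n_{11}^\pm)$ and $(n_{01}^\pm,n_{10}^\pm)$, with independent signs.

For a pair of the first kind, $D_{\varepsilon,c}$ has the coordinates
\[
 p=2,\quad q=0,\quad s_{00}=\pm2,\quad s_{11}=\pm2,\quad s_{01}=s_{10}=0.
\]
By \eqref{form}, its product with any $z\in\Lambda$ is $q-(\pm s_{00}\pm s_{11})/2$ in the coordinates of $z$. The pairs of the second kind are symmetric.

\step{2} The nef classes in $\Lambda$ form a rational polyhedral cone.

Let $\Pi\subset\Lambda$ be the cone of classes which are nonnegative on the sixteen curves $n_{ij}^\pm$ and $D_{\varepsilon,c}$. It is given by
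\[
 \begin{array}{ll}
 |s_{00}|,|s_{11}|\leq p,\qquad & |s_{00}|+|s_{11}|\leq 2q,\\
 |s_{01}|,|s_{10}|\leq q,       & |s_{01}|+|s_{10}|\leq 2p.
 \end{array}
\]
These imply $s_{00}^2+s_{11}^2\leq2pq$ and $s_{01}^2+s_{10}^2\leq2pq$. By \eqref{form}, $\Pi$ lies in the closed positive cone. Hence any two of its elements have nonnegative product.

Let $R$ be an irreducible curve on $Y$ other than our twenty curves. Its orthogonal projection to $\Lambda$ is $\overline R=R+\frac12\sum_B(RB)B$, where $B$ runs over the four fixed curves. This class is nonnegative on the sixteen curves, so it lies in $\Pi$. Therefore $zR=z\overline R\geq0$ for all $z\in\Pi$. Thus $\Pi$ is exactly the cone of nef classes in $\Lambda$.

\step{3} We conclude.

The centralizer $Z$ of $\tau$ in $\Aut(Y)$ permutes the four fixed curves, so it preserves $\Pi$. It fixes the sum of the primitive generators of the extremal rays of $\Pi$. This sum is an interior point of $\Pi$ in $\Lambda$ and so has positive square. By the Hodge index theorem, $Z$ acts on $NS(Y)\otimes\BRR$ through a finite group. Hence $Z$ is finite.

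All conjugates of $\tau$ are numerically trivial, so there are finitely many of them. Thus $Z$ has finite index in $\Aut(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces} {\rm (2)}]
Take $\lambda=\mu=1/2$. By Proposition \ref{cover} (1), every $Y_t$ with $t\in3\BZZ[1/2]$ is a free quotient of $X_0$. By Propositions \ref{cover} (2) and \ref{finite}, each isomorphism class occurs for only finitely many $t$.
\end{proof}

\begin{rem}
(1) The number two is minimal. The blow-up of a $K3$ surface at one point has $\chi(\MCO)=2$ and Euler number $25$, so no nontrivial finite group acts freely on it.

(2) The group $3\BZZ[1/2]$ is dense in $\BRR$. So for $\lambda=\mu=1/2$, every $Y_t$ has arbitrarily small deformations which have the same universal covering as $Y_t$ but are not isomorphic to it.
\end{rem}

We pass to generic parameters by specializing to the surface of Proposition \ref{finite}.

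\begin{lem}\label{special}
Suppose that $\lambda,\mu$ are algebraically independent. No automorphism of $Y$ preserves $e_0$ and acts on it by $x\mapsto x+r$ with $r$ a nonzero integer.
\end{lem}

\begin{proof}
Let $g$ be such an automorphism. It is defined over a finite extension of $\BQQ(\lambda,\mu)$. We embed $\BQQ(\lambda,\mu)$ in $\BCC(z)$ by $\lambda=1/2+z$ and $\mu=1/2+\theta z$, where $\theta$ is a transcendental number. Then $g$ is defined over the function field of a smooth complex curve $U$ with a point $o$ above $z=0$.

After shrinking $U$ around $o$, our construction gives a smooth projective family $\mathcal Y\to U$ of Enriques surfaces. Its fibre $\mathcal Y_o$ is the surface of Proposition \ref{finite}, and $g$ is a birational self-map over $U$ which is an isomorphism outside $\mathcal Y_o$.

By \cite[Theorem 6.38]{KM}, $g$ is a composition of extremal flops over $U$. Each flop contracts some $(-2)$-curves in the fibre over $o$, and the resulting family is again smooth over $U$; see \cite[Theorem 2.4]{Kf} and \cite[Section 4]{LM}. Since $\tau$ is numerically trivial on the generic fibre, it preserves each flopping contraction. It therefore acts regularly on every intermediate family.

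Consider one flop $\mathcal Y'\dashrightarrow\mathcal Y''$. Let $\mathcal B'$ and $\mathcal B''$ be the divisorial parts of the fixed loci of $\tau$. They are strict transforms of each other. They are smooth over $U$ and cut out the fixed curves of $\tau$ on each fibre.

The fibres over $o$ are minimal surfaces, so the flop induces a $\tau$-equivariant isomorphism between them. This isomorphism takes a flopping curve $R'$ to a flopped curve $R''$, and therefore $\mathcal B'R'=\mathcal B''R''$. An extremal flop reverses the sign of such an intersection number, so both are zero. A fixed curve in the fibre has intersection number $-2$ with $\mathcal B'$. Hence $R'$ is not contained in $\mathcal B'$, and so it is disjoint from $\mathcal B'$.

It follows that $g$ is an isomorphism near the fixed divisor of $\tau$ in $\mathcal Y$. Its restriction to $\mathcal Y_o$ is birational, hence an automorphism, and it still acts on $e_0$ by $x\mapsto x+r$. This automorphism has infinite order, contrary to Proposition \ref{finite}.
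\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The parameters $\lambda,\mu$ are algebraically independent. Choose $t$ transcendental over the algebraic closure $k$ of $\BQQ(\lambda,\mu)$. All $Y_{t+3n}$ with $n\in\BZZ$ are free quotients of $X_t$.

If $Y_{t+3n}\cong Y_{t+3n'}$, some $g\in\Aut(Y)$ sends $y_{t+3n}$ to $y_{t+3n'}$. Since $g$ is defined over $k$ and $t$ is transcendental over $k$, it preserves $e_0$ and acts on it by $x\mapsto x+3(n'-n)$. Lemma \ref{special} gives $n=n'$.
\end{proof}

\section{Free quotients by an arbitrary finite group}\label{groups}

We begin with a well-known fact.

\begin{lem}\label{wreath}
For a projective $K3$ surface $X$, every birational self-map of $X^n$ belongs to $\Aut(X)^n\rtimes\mathfrak S_n$.
\end{lem}

\begin{proof}
The pullbacks $\omega_1,\dots,\omega_n$ of the $2$-form of $X$ are a basis of $H^0(X^n,\Omega^2)$. An element $\omega$ of this space satisfies $\omega\wedge\omega=0$ exactly when it is a multiple of one $\omega_i$. So a birational map permutes the lines $\BCC\omega_i$.

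The kernel of $\omega_i$ is the tangent bundle along the fibres of the $i$-th projection. Hence, up to a permutation, the map is a product of birational self-maps of $X$. These are automorphisms because $X$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
A manifold with a birational morphism to $X^n$ has no nonzero vector fields, so its automorphism group is discrete. We shall construct isomorphic manifolds $V_c$ with faithful $G$-actions. We call $c$ and $c'$ {\it equivalent} if some isomorphism $V_c\to V_{c'}$ carries the subgroup $G\subset\Aut(V_c)$ onto $G\subset\Aut(V_{c'})$. It suffices to find infinitely many equivalence classes.

\medskip
\noindent{\bf Groups whose order has an odd prime factor.}
Let $\ell$ be an odd prime dividing $n=\#G$; in particular $n\geq3$. Let $X$ and $\MCO_\ell$ be as in Proposition \ref{integral}. The regular representation makes $G$ a transitive subgroup of $\mathfrak S_n$, acting on $X^n$.

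\step{1} Construction of $V_c$.

For $c\in\{\lambda^j\mid j\in\BZZ\}$, let $Z_c\subset E_1^n\subset X^n$ be the closure of
\[
 \{(x_1,\dots,x_n)\in\BCC^n\mid x_1+\dots+x_n\in\{c,c+1\}\},
\]
with its reduced structure. It is invariant under $\mathfrak S_n$. Let $V_c$ be the functorial resolution \cite[Theorem 3.36]{Kr} of the blow-up of $X^n$ along $Z_c$. This resolution is projective, is an isomorphism over the smooth locus, and is compatible with isomorphisms. Thus $G$ acts faithfully on $V_c$. Moreover $Z_c$ is exactly the set over which $V_c\to X^n$ is not an isomorphism.

By Proposition \ref{translations} (1), for any two indices $c,c'$ there is an automorphism of $X$ acting on $E_1$ by $x\mapsto x+c'-c$. Applied to the first factor of $X^n$ alone, it maps $Z_c$ onto $Z_{c'}$. Hence $V_c\cong V_{c'}$.

\step{2} If $c$ and $c'$ are equivalent, there is $\gamma\in\Aut(X)$ such that $(\gamma,\dots,\gamma)$ maps $Z_c$ onto $Z_{c'}$.

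By Lemma \ref{wreath}, the isomorphism $V_c\to V_{c'}$ descends to an automorphism $\vp=(\gamma_1,\dots,\gamma_n)\circ\pi$ of $X^n$, with $\pi\in\mathfrak S_n$. It normalizes $G$ and maps $Z_c$ onto $Z_{c'}$.

Conjugation by $(\gamma_1,\dots,\gamma_n)$ sends $\pi G\pi^{-1}$ into $\mathfrak S_n$, and it does not change the permutation part of any element. So $(\gamma_1,\dots,\gamma_n)$ commutes with the transitive group $\pi G\pi^{-1}$, and all $\gamma_i$ are equal. Since $\pi$ preserves $Z_c$, the claim follows.

\step{3} Every equivalence class has at most two elements.

The projection of $Z_c$ to any factor is $E_1$. Hence $\gamma$ preserves $E_1$. Since $n\geq3$, the point $\infty$ is the only $a\in E_1$ such that $Z_c$ contains $\{a\}\times\{a\}\times E_1^{n-2}$. Hence $\gamma$ fixes $\infty$ and acts on $E_1$ by $x\mapsto\alpha x+\beta$. We obtain
\[
 \{c',c'+1\}=\{\alpha c+n\beta,\ \alpha(c+1)+n\beta\}.
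\]
Thus $\alpha=\pm1$, and $c'$ equals $c+n\beta$ or $-c-1+n\beta$.

Proposition \ref{integral} now gives $\beta\in\MCO_\ell$. As $\ell$ divides $n$, the residue of $c'$ equals that of $c$ or that of $-c-1$. The powers of $\lambda$ have distinct residues. This proves the claim, and so there are infinitely many classes.

\medskip
\noindent{\bf Groups of even order.}
Let $s\in G$ be an involution and put $n=\#G/2$. We use the surfaces of Section \ref{two} with $\lambda=\mu=1/2$. For $c\in3\BZZ$ let
\[
 V_c=\{f:G\to X_c\mid f(gs)=\sigma(f(g))\text{ for all }g\in G\}\cong X_c^n.
\]
These manifolds are isomorphic by Proposition \ref{cover} (1). The group $G$ acts by $(hf)(g)=f(h^{-1}g)$. The factors are indexed by the cosets $g\langle s\rangle$. The stabilizer of such a factor is $\langle gsg^{-1}\rangle$, and its generator acts on this factor by $\sigma$. In particular the action is faithful.

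By Lemma \ref{wreath}, an isomorphism $V_c\to V_{c'}$ is, up to a permutation, a product of birational maps $X_c\dashrightarrow X_{c'}$. Restricting it and its inverse to general slices shows that these maps are isomorphisms.

If the isomorphism carries $G$ onto $G$, it carries the stabilizer of a factor onto the stabilizer of the corresponding factor. So we get an isomorphism $X_c\to X_{c'}$ which commutes with $\sigma$, whence $Y_c\cong Y_{c'}$. By Propositions \ref{cover} (2) and \ref{finite}, every equivalence class is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be as in Theorem \ref{classes}. It is simply connected, being birational to $X^n$. Choose faithful actions $\rho_j:G\to\Aut(V)$, $j=1,2,\dots$, with pairwise non-conjugate images.

By the construction of Godeaux and Serre \cite[Proposition 15]{Se}, $G$ acts freely on some smooth complete intersection surface $W$. The surface $W$ is simply connected, and by taking equations of large degree we may assume that $K_W$ is ample. Let $G_j\subset\Aut(V\times W)$ be the image of $G$ acting by $\rho_j$ on $V$ and by the given action on $W$. It acts freely. So $(V\times W)/G_j$ is a projective manifold with fundamental group $G$ and universal covering $V\times W$.

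Since $V$ has Kodaira dimension $0$, the projection $V\times W\to W$ is the Iitaka fibration. An automorphism of $V\times W$ therefore has the form $(v,w)\mapsto(\vp_w(v),\psi(w))$. The group $\Aut(V)$ is discrete, so $\vp_w$ does not depend on $w$. Hence $\Aut(V\times W)=\Aut(V)\times\Aut(W)$.

If the quotients by $G_i$ and $G_j$ are isomorphic, then $G_i$ and $G_j$ are conjugate. Projecting to $\Aut(V)$, we see that $\rho_i(G)$ and $\rho_j(G)$ are conjugate, so $i=j$.
\end{proof}

\end{document}
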